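\documentclass[12pt]{amsart}

\usepackage{amsfonts, amssymb, amsmath}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calV}{{\mathcal V}}
\newcommand{\Lc}{{\mathcal L}}

\title[A Short Proof that Flat Bands are Rare]{A Short Proof that Flat Bands are Rare for Periodic Graph Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{47A75, 05C50, 81Q10.}
\keywords{Dispersion Polynomial, Periodic Graph Operators, Flat Bands, Green's Function.}

\begin{document}

\begin{abstract}
Faust and Liu proved that a $\ZZ^d$-periodic graph operator with generic edge weights and potentials has a flat band if and only if the graph has a finite connected component. We give a short proof that uses only Gauss's lemma, Cramer's rule, and a count of walks. One further argument recovers the theorem of Faust and Kachkovskiy, in which the edge weights are fixed.
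\end{abstract}

\maketitle

\section{Introduction and main result}

A flat band of a periodic operator is an energy that lies in the spectrum of every Floquet fiber. Such an energy is an eigenvalue of infinite multiplicity. Periodic Schr\"odinger operators on $\RR^d$ have no flat bands \cite{Thomas}; see \cite{Kuchment} for the state of the question for other elliptic operators. On periodic graphs flat bands do occur, the Lieb lattice being a familiar example, and one would like to know how often.

Early results concerned particular graphs or particular bands. Higuchi and Nomura \cite{HN} excluded flat bands for Laplacians on maximal abelian covers of graphs with a $2$-factor. Korotyaev and Saburova \cite{KS14} and Sabri and Youssef \cite{SY} showed that an extreme band of a connected graph with positive weights is never flat. The general case was settled by Faust and Liu.

\begin{Theorem}[\cite{FL25}]\label{Thm:intro}
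On a connected $\ZZ^d$-periodic graph, the edge weights and potentials that produce a flat band lie in a proper algebraic subset of the space of all edge weights and potentials.
\end{Theorem}

Their main theorem \cite[Theorem 3.13]{FL25} also covers disconnected graphs, and it identifies exactly when flat bands are generic. We restate it as Theorem~\ref{Thm:Main}. The purpose of this paper is to give a short proof of it.

The proof in \cite{FL25} studies the faces of the Newton polytope of the dispersion polynomial $D(z,\lambda)$, and it relies on Hall's marriage theorem and several inductions. Faust and Kachkovskiy \cite{FK} then showed that the edge weights may be fixed at any nonzero values, by isolating extremal terms in the Rayleigh--Schr\"odinger series. A third route passes through generic irreducibility of $D(z,\lambda)$. This was characterized for variable weights in \cite{FL26}, building on \cite{FL25}, and for fixed weights by Li \cite{Li}, who computed the monodromy group of the bands.

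Our proof needs none of these tools. It has three steps.

\begin{itemize}
\item[Step 1] Either flat bands are generically absent, or $D$, as a polynomial in all of its variables, has a nonconstant factor $g$ that does not involve $z$. See Section~\ref{Sec:Factor}.

\item[Step 2] The factor $g$ involves the potential $v_j$ at some vertex $j$. As $D$ has degree one in $v_j$, the Green's function at $j$ equals $\partial_{v_j}g/g$. It is therefore independent of $z$ at \emph{every} energy. See Section~\ref{Sec:Green}.

\item[Step 3] The Green's function at $j$ counts the walks from $j$ to its translates $j+a$, with weight $z^a$. So there is no such walk with $a\neq0$, and the connected component of $j$ is finite. See Section~\ref{Sec:Result}.
\end{itemize}

Section~\ref{Sec:Fixed}, which is not needed for the main theorem, extends the argument to fixed edge weights.

The ingredients are all known. Step 1 is standard elimination. The linear dependence of $D$ on each potential is exploited in \cite[Section 7]{FL25}. The observation that the factors of $\det(\operatorname{diag}(x)+A)$ involve disjoint sets of variables underlies a factorization theorem of Al Ahmadieh \cite{AlA} and, in the periodic setting, \cite[Lemma 5.1]{Li}; the latter is the closest precedent for Step 2. Expanding a resolvent in walks is classical \cite[Chapter 4]{Godsil}, and related expansions for Floquet matrices appear in \cite{KS22,FK}. What we add is the identity in Step 2, which ties these together. It replaces the study of a single band by that of a generating function whose terms cannot cancel.

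\section{Background and Main Results}\label{Sec:MainRes}

We use the setting and notation of \cite{FL25}.

\subsection{Periodic Graphs and Discrete Periodic Operators}

Let $d\geq1$. A \emph{$\ZZ^d$-periodic graph} is a simple undirected graph $\Gamma=(\calV,\calE)$ on which $\ZZ^d$ acts freely by automorphisms $u\mapsto u+a$, with finitely many orbits of vertices and of edges. A \emph{fundamental domain} is a set $W\subset\calV$ containing one vertex from each orbit. We identify $W$ with $[n]=\{1,\dots,n\}$.

A \emph{labeling} consists of translation invariant functions $V:\calV\to\CC$, the potential, and $E:\calE\to\CC$, the edge labels. It defines the operator
\[
(\Lc f)(u)=V(u)f(u)+\sum_{w:(u,w)\in\calE}E((u,w))f(w).
\]
For $i,j\in W$, put $v_i=V(i)$, and let $e_{(i,j),a}=e_{(j,i),-a}$ be the label of the edge $(i,j+a)$. The labelings form an affine space $\CC^{V,E}$ with coordinates $(v,e)$, one for each orbit of vertices or edges. A property is \emph{generic} if it holds outside a proper algebraic subset of $\CC^{V,E}$.

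\subsection{Floquet Theory}

The Floquet transform decomposes $\Lc$ into the $n\times n$ matrices
\begin{equation}\label{eq:floquet}
L(z)_{i,j}=\delta_{i,j}v_i+\sum_{a:(i,j+a)\in\calE}e_{(i,j),a}\,z^a,
\end{equation}
where $z^a=z_1^{a_1}\cdots z_d^{a_d}$ and $|z_1|=\dots=|z_d|=1$. We allow all $z\in(\CC^*)^d$. The \emph{dispersion polynomial} is
\[
D(z,\lambda)=\det(L(z)-\lambda I)\in\CC[v,e,\lambda,z^{\pm}].
\]
Replacing each $i\in W$ by $i+b_i$ conjugates $L(z)$ by $\operatorname{diag}(z^{b_1},\dots,z^{b_n})$. Hence $D$, like every principal minor of $L(z)-\lambda I$, does not depend on the choice of $W$.

\subsection{Flat bands and precise formulation of the main result}

\begin{Definition}
For a fixed labeling, $\Lc$ has a \emph{flat band} at $\lambda_0\in\CC$ if $\lambda-\lambda_0$ divides $D(z,\lambda)$, that is, if $D(z,\lambda_0)=0$ for all $z$. \hfill$\diamond$
\end{Definition}

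\begin{Definition}
A set $U\subseteq W$ is a \emph{component} of $W$ if no edge joins $U$ to $(W\smallsetminus U)+\ZZ^d$. It has \emph{support $0$} if no edge joins $U$ to $U+a$ for any $a\neq0$. \hfill$\diamond$
\end{Definition}

Thus $U\subseteq W$ is a component of support $0$ exactly when no edge of $\Gamma$ leaves $U$.

\begin{Theorem}[{\cite[Theorem 3.13]{FL25}}]\label{Thm:Main}
Let $\Gamma$ be a $\ZZ^d$-periodic graph.
\begin{enumerate}
\item If some fundamental domain has a nonempty component of support $0$, then $\Lc$ has a flat band for every labeling.
\item Otherwise, there is a nonzero polynomial $r\in\CC[v,e]$ such that $\Lc$ has no flat band whenever $r(v,e)\neq0$.
\end{enumerate}
In particular, $\Lc$ generically has a flat band if and only if some fundamental domain has a nonempty component of support $0$.
\end{Theorem}

If $\Gamma$ is connected, then, since it is infinite, some edge leaves every nonempty finite set of vertices. So Theorem~\ref{Thm:intro} follows from part (2).

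\section{Factors Independent of $z$}\label{Sec:Factor}

Let $R=\CC[v,e]$, and let $K$ be its field of fractions. We use Gauss's lemma in the following form \cite[Chapter IV, \S2]{Lang}. Suppose that $g\in R[\lambda]$ is primitive, meaning that its coefficients have no common nonconstant factor. If $g$ divides $c\in R[\lambda]$ in $K[\lambda]$, then it divides $c$ in $R[\lambda]$.

\begin{Theorem}\label{Thm:Factor}
At least one of the following holds.
\begin{enumerate}
\item There is a nonzero $r\in R$ such that $\Lc$ has no flat band whenever $r\neq0$.
\item There is a factorization
\begin{equation}\label{eq:factor}
D=gh,\qquad g\in R[\lambda],\quad h\in R[\lambda,z^{\pm}],\quad \deg_\lambda g\geq1.
\end{equation}
\end{enumerate}
\end{Theorem}

\begin{proof}
Write $D=\sum_a c_az^a$, a finite sum with $c_a\in R[\lambda]$. If the $c_a$ have no common divisor of positive degree in $K[\lambda]$, then B\'ezout's identity, cleared of denominators, gives
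\[
\sum_a b_ac_a=r,\qquad b_a\in R[\lambda],\quad 0\neq r\in R.
\]
If a labeling has a flat band at $\lambda_0$, then every $c_a$ vanishes at this labeling and $\lambda_0$, and so $r$ vanishes at the labeling. This is (1).

Otherwise, scale a common divisor of positive degree to a primitive $g\in R[\lambda]$. By Gauss's lemma, $g$ divides every $c_a$ in $R[\lambda]$. This is (2).
\end{proof}

\section{The Green's Function at a Vertex}\label{Sec:Green}

\begin{Theorem}\label{Thm:Green}
If $D$ has a factorization \eqref{eq:factor}, then there is a vertex $j\in W$ such that $(L(z)^k)_{j,j}$ is independent of $z$ for every labeling and every $k\geq0$.
\end{Theorem}

We first record how the potentials are shared between the two factors.

\begin{Lemma}\label{Lem:Split}
In \eqref{eq:factor}, $g$ involves at least one of $v_1,\dots,v_n$. If $g$ involves $v_j$, then $h$ does not.
\end{Lemma}

\begin{proof}
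By \eqref{eq:floquet}, $D$ has degree one in each $v_i$, and its coefficient of $v_1\cdots v_n$ is $1$. If $g$ involved no $v_i$, it would divide this coefficient, contrary to $\deg_\lambda g\geq1$. The second claim follows from $\deg_{v_j}g+\deg_{v_j}h=1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{Thm:Green}]
Choose $j$ such that $g$ involves $v_j$. By Lemma~\ref{Lem:Split}, $\partial_{v_j}D=h\,\partial_{v_j}g$. Also, $\partial_{v_j}D$ is the minor of $L(z)-\lambda I$ obtained by deleting row $j$ and column $j$.

Fix a labeling. For $z\in(\CC^*)^d$ and $|\lambda|>\|L(z)\|$ we have $gh=D\neq0$, so the geometric series and Cramer's rule give
\begin{equation}\label{eq:key}
-\sum_{k\geq0}\frac{(L(z)^k)_{j,j}}{\lambda^{k+1}}
=\big((L(z)-\lambda I)^{-1}\big)_{j,j}
=\frac{\partial_{v_j}D}{D}
=\frac{\partial_{v_j}g}{g}.
\end{equation}
The right side is a rational function of $\lambda$ that does not depend on $z$. Hence neither do the coefficients of its expansion at $\lambda=\infty$.
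\end{proof}

\section{Proof of Theorem~\ref{Thm:Main}}\label{Sec:Result}

\begin{Lemma}\label{Lem:Component}
Suppose that no walk in $\Gamma$ joins the vertex $j$ to $j+a$ for any $a\neq0$. Then some fundamental domain has a nonempty component of support $0$.
\end{Lemma}

\begin{proof}
Let $U$ be the set of vertices that can be reached from $j$. No edge leaves $U$. If $u$ and $u+a$ both lie in $U$, then the connected components $U$ and $U+a$ of $\Gamma$ meet, and so they coincide. Then $j+a\in U$, which forces $a=0$. Thus $U$ meets each orbit at most once, and it extends to a fundamental domain.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{Thm:Main}]
(1) Let $U\subseteq W$ be a nonempty component of support $0$. By \eqref{eq:floquet}, $L(z)$ is block diagonal, and the block indexed by $U$ does not depend on $z$. Each eigenvalue of this block is a flat band.

(2) Suppose that there is no such polynomial $r$. By Theorems~\ref{Thm:Factor} and~\ref{Thm:Green}, there is a vertex $j$ such that $(L(z)^k)_{j,j}$ is independent of $z$ for every labeling and every $k$. Set all potentials equal to $0$ and all edge labels equal to $1$. Then \eqref{eq:floquet} and matrix multiplication give
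\begin{equation}\label{eq:walks}
(L(z)^k)_{j,j}=\sum_{a\in\ZZ^d}\#\{\text{walks of length $k$ from $j$ to $j+a$}\}\,z^a.
\end{equation}
Therefore no walk joins $j$ to $j+a$ with $a\neq0$. By Lemma~\ref{Lem:Component}, some fundamental domain has a nonempty component of support $0$, contrary to assumption.

The last assertion follows because $\CC^{V,E}$ is not a union of two proper algebraic subsets.
\end{proof}

\section{The Case of Fixed Edge Weights}\label{Sec:Fixed}

In this section the edge labels are fixed nonzero complex numbers, and only the potential varies.

\begin{Theorem}[{\cite{FK}}]\label{Thm:Fixed}
Suppose that no fundamental domain of $\Gamma$ has a nonempty component of support $0$. Then there is a nonzero $r\in\CC[v]$ such that $\Lc$ has no flat band whenever $r(v)\neq0$.
\end{Theorem}

Sections~\ref{Sec:Factor} and~\ref{Sec:Green} hold word for word with $R=\CC[v]$. If the labels are positive, the proof in Section~\ref{Sec:Result} applies as well, because each walk in \eqref{eq:walks} is then counted with a positive weight. For other labels the walks may cancel, and we use principal minors instead.

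For $U\subseteq W$, let $D|_U$ be the principal minor of $L(z)-\lambda I$ indexed by $U$, with $D|_\emptyset=1$. The next lemma is a variant of the arguments in \cite{AlA} and \cite[Lemma 5.1]{Li}.

\begin{Lemma}\label{Lem:Minors}
Assume \eqref{eq:factor} with $R=\CC[v]$, and let $J$ be the set of those $j$ for which $g$ involves $v_j$. Then $J$ is a nonempty component of $W$, and $D|_U$ is independent of $z$ for every $U\subseteq J$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{Lem:Split}, $J\neq\emptyset$ and $h$ involves no $v_j$ with $j\in J$. The minor $D|_U$ is obtained by differentiating $D$ once in each $v_i$ with $i\notin U$. Hence $D|_U=g_Uh_U$, where
\[
g_U=\Big(\prod_{i\in J\smallsetminus U}\partial_{v_i}\Big)g,
\qquad
h_U=\Big(\prod_{i\in W\smallsetminus(J\cup U)}\partial_{v_i}\Big)h.
\]
In particular, $g_\emptyset h_\emptyset=1$. If $U\subseteq J$, then $D|_U=g_Uh_\emptyset=g_U/g_\emptyset$ is independent of $z$.

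If $j\in J$ and $i\in W\smallsetminus J$, then
\[
D|_{\{i,j\}}=g_{\{j\}}h_{\{i\}}=(g_{\{j\}}h_\emptyset)(g_\emptyset h_{\{i\}})=D|_{\{j\}}\,D|_{\{i\}}.
\]
So $L(z)_{i,j}L(z)_{j,i}=0$. As the labels are nonzero, no edge joins the orbits of $i$ and $j$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{Thm:Fixed}]
Suppose that there is no such $r$. Theorem~\ref{Thm:Factor} gives \eqref{eq:factor}; let $J$ be as in Lemma~\ref{Lem:Minors}. Call a walk \emph{winding} if its endpoints are distinct vertices of one orbit. By Lemma~\ref{Lem:Component}, a winding walk starts in $J$, and it stays in $J+\ZZ^d$ because $J$ is a component. Let
\[
u_0,\ u_1,\ \dots,\ u_k=u_0+a\qquad(a\neq0)
\]
be a shortest winding walk in $J+\ZZ^d$. By minimality, $u_0,\dots,u_{k-1}$ lie in distinct orbits. After changing the fundamental domain, we may assume that $U=\{u_0,\dots,u_{k-1}\}\subseteq J$. Let $M=(M_{s,t})_{0\leq s,t<k}$ be the corresponding principal submatrix of $L(z)-\lambda I$. We show that $\det M=D|_U$ depends on $z$, which contradicts Lemma~\ref{Lem:Minors}.

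{\bf Case 1:} $k=1$. Then $\det M=M_{0,0}$ contains the monomial $z^a$.

{\bf Case 2:} $k=2$. By minimality, the diagonal entries of $M$ do not depend on $z$. The entry $M_{1,0}$ contains both $z^0$ and $z^a$, so it is not a unit in $\CC[z^\pm]$. Since $M_{0,1}\neq0$, the product $M_{0,1}M_{1,0}$ is not constant.

{\bf Case 3:} $k\geq3$. Consider any edge $(u_s,u_t+b)$ with $0\leq s\leq t<k$. If $b=0$, then $t=s+1$, since there are no loops and the walk has no shortcut. If $b\neq0$, then $u_t,u_{t-1},\dots,u_s,u_t+b$ is a winding walk of length $t-s+1$, so $s=0$ and $t=k-1$. The walk $u_{k-1}+b,\ u_0,\ u_{k-1}-a$ is then too short to be winding, so $b=-a$.

Thus $M$ is a tridiagonal matrix independent of $z$, together with two corner entries $M_{k-1,0}=\alpha z^a$ and $M_{0,k-1}=\beta z^{-a}$, where $\alpha,\beta\neq0$. The coefficient of $z^a$ in $\det M$ is $\pm\alpha M_{0,1}M_{1,2}\cdots M_{k-2,k-1}\neq0$.
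\end{proof}

\begin{Remark}
The symmetry $e_{(i,j),a}=e_{(j,i),-a}$ played no role in this section. It is enough that both labels be nonzero, which is the hypothesis of \cite{FK}. In particular, Theorem~\ref{Thm:Fixed} holds for magnetic operators. \hfill$\diamond$
\end{Remark}

\begin{thebibliography}{99}

\bibitem{AlA}
A.~Al Ahmadieh, \emph{The fiber of the principal minor map}, arXiv:2309.00806 (2023).

\bibitem{FK}
M.~Faust and I.~Kachkovskiy, \emph{Absence of flat bands for discrete periodic graph operators with generic potentials}, arXiv:2509.01927 (2025).

\bibitem{FL25}
M.~Faust and W.~Liu, \emph{Rare flat bands for periodic graph operators}, arXiv:2503.03632 (2025).

\bibitem{FL26}
M.~Faust and W.~Liu, \emph{Generic irreducibility of Bloch varieties for periodic graph operators}, arXiv:2605.01212 (2026).

\bibitem{Godsil}
C.~D.~Godsil, \emph{Algebraic Combinatorics}, Chapman \& Hall, New York, 1993.

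\bibitem{HN}
Y.~Higuchi and Y.~Nomura, \emph{Spectral structure of the Laplacian on a covering graph}, European J. Combin. \textbf{30} (2009), 570--585.

\bibitem{KS14}
E.~Korotyaev and N.~Saburova, \emph{Schr\"odinger operators on periodic discrete graphs}, J. Math. Anal. Appl. \textbf{420} (2014), 576--611.

\bibitem{KS22}
E.~Korotyaev and N.~Saburova, \emph{Trace formulas for Schr\"odinger operators on periodic graphs}, J. Math. Anal. Appl. \textbf{508} (2022), 125888.

\bibitem{Kuchment}
P.~Kuchment, \emph{An overview of periodic elliptic operators}, Bull. Amer. Math. Soc. (N.S.) \textbf{53} (2016), 343--414.

\bibitem{Lang}
S.~Lang, \emph{Algebra}, revised 3rd ed., Graduate Texts in Mathematics, vol.~211, Springer, New York, 2002.

\bibitem{Li}
D.~Li, \emph{Periodic graph operators with reducible dispersion polynomials for all potentials}, arXiv:2609.37364 (2026).

\bibitem{SY}
M.~Sabri and P.~Youssef, \emph{Flat bands of periodic graphs}, J. Math. Phys. \textbf{64} (2023), 092101.

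\bibitem{Thomas}
L.~E.~Thomas, \emph{Time dependent approach to scattering from impurities in a crystal}, Comm. Math. Phys. \textbf{33} (1973), 335--343.

\end{thebibliography}

\end{document}
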